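# Exact bounds on density correlators at the vulcanization transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Density correlators of randomly crosslinked particles with excluded volume are bounded above and below by percolation quantities, with constants that stay fixed through the vulcanization transition. No replicas or expansions are used. For tethered hard spheres in three or more dimensions, the long-wavelength frozen structure factor is shown to lie between two constant multiples of the gel fraction. For a wider class of models, corresponding bounds are proved under random pinning and for a four-density correlator of the liquid. These correlators therefore carry the percolation exponents $\beta$, $\gamma$ and $\nu$.

## I. Introduction and main ingredients

Permanent random crosslinks, when sufficiently numerous, turn a liquid into an equilibrium amorphous solid. The order parameter for this vulcanization transition (VT) records the localization of individual particles [1]. Light scattering and coherent neutron scattering, however, see only the collective density [2].

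Peng and Goldbart [3] asked how much of the VT is visible in the density. They found that the ordinary density correlator is insensitive to it, that the frozen correlator is proportional to the order parameter, and that a four-density correlator becomes long-ranged. The last two conclusions were reached at tree level in a replica Landau theory, with the density coupled weakly to the order parameter.

Frozen density fluctuations have also been computed in mean-field and Gaussian theories of networks [4,5]. For the order parameter, the connection with percolation has been established to all orders of perturbation theory [6]. Abete *et al.* [7] obtained the mean cluster size from fluctuations of the *self*-scattering function. To our knowledge, no earlier treatment controls the collective density in the critical region of a three-dimensional system. The difficulty is that the sol fills the space left by the gel, and so can screen its frozen structure. In an incompressible system the screening would be complete.

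Our purpose is to obtain such control in a class of microscopic models. We place $N$ particles in a periodic box of side $L$ and volume $V$, in $d\ge2$ dimensions, with $N$ Poisson distributed with mean $\rho_0V$. Fix $0<a\le1$ and a nonincreasing function $p(r)$ such that $p=1$ for $r\le a$, $0<p<1$ for $a<r<1$, and $p=0$ for $r>1$. For a graph $G$ of crosslinks, the Boltzmann weight is

$$
W_G=\prod_{ij\in G}p(|x_i-x_j|)\prod_{ij\notin G}\big(1-p(|x_i-x_j|)\big).\tag{1.1}
$$

Unlinked particles repel, with hard cores of diameter $a$, and linked ones are bound by the potential $-\ln p$. The case $a=1$ describes *tethered hard spheres*.

Following Deam and Edwards [8], at given $N$ we assign to $G$ a probability proportional to its partition function, namely $V^{-N}\int W_G$. To break translational symmetry, we take one equilibrium configuration and pin each particle at its position there with probability $\epsilon\le1/2$. Related crosslink and pinning ensembles appear in Refs. [9,10]. Thermal and disorder averages are written $\langle\cdots\rangle$ and $[\cdots]$.

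The crosslinks are distributed as in continuum percolation (Sec. II), with a threshold $\rho_c$ and $z=\rho_0\int p$ links per particle. In infinite space, let $C$ be the cluster of a particle added at the origin. Let $\tau(x)$ be the probability that a second particle, added at $x$, joins it. We define

$$
\theta=\mathrm P(|C|=\infty),\qquad \theta_\epsilon=1-\mathrm E(1-\epsilon)^{|C|},\qquad \chi_R=\rho_0\int_{|x|\ge R}\tau(x)\,dx .\tag{1.2}
$$

Thus $\theta$ is the gel fraction, $\theta_\epsilon$ is the fraction of particles in clusters that contain a pin, and $\chi\equiv\chi_0=\mathrm E|C|-1$. The connectivity length is given by $1/\xi=-\limsup_{R\to\infty}R^{-1}\ln\chi_R$.

With $\rho(k)=\sum_je^{-ik\cdot x_j}$ and $k\ne0$, the two correlators of Ref. [3] that signal the VT are, in normalized form,

$$
Q_L(k)=\frac{[\,|\langle\rho(k)\rangle|^2]}{\rho_0V},\qquad
X_L(k)=\frac{[\langle|\rho(k)|^2\rangle^2]-[\langle|\rho(k)|^2\rangle]^2}{\rho_0V}.\tag{1.3}
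$$

We shall see that $0\le Q_L\le1$. Extended to be constant on reciprocal-lattice cells, $Q_L$ therefore has weak limits as $L\to\infty$. Let $Q_\epsilon$ be any such limit, and $Q$ any weak limit of $Q_\epsilon$ as $\epsilon\to0$. Statements about them hold for almost every $k$.

We also study the variation, from particle to particle, of the thermally averaged surrounding density:

$$
\Gamma(\phi)=\lim_{L\to\infty}\frac1{\rho_0V}\Big[\sum_j\langle Y_j\rangle^2\Big],\qquad Y_j=\sum_{i\ne j}\phi(x_i-x_j)-\rho_0\int\phi .\tag{1.4}
$$

We write $\Gamma_R$ for the value of this four-density correlator when $\phi$ is the indicator of $R\le|x|\le R'$ and $R'\to\infty$.

We state the results now and prove them in the sections that follow. Throughout, $\rho_0\ge\rho_c/2$, and $c>0$ depends only on $d$ and $p$.

**(i)** The ordinary correlator is $[\langle|\rho(k)|^2\rangle]=\rho_0V$. Hence $Q$ is the nonergodicity parameter.

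**(ii)** For each $\epsilon>0$ there is a $k_0>0$ such that

$$
Q_\epsilon(k)\le\theta_\epsilon\quad\text{for all }k,\qquad Q_\epsilon(k)\ge c\,\theta_\epsilon\quad\text{for }|k|<k_0 .\tag{1.5}
$$

**(iii)** When the pins are removed, $Q(k)\le\theta$, so that $Q$ vanishes throughout the liquid. For tethered hard spheres in $d\ge3$ and each $\rho_0>\rho_c$, there is a $k_0>0$ such that

$$
c\,\theta\le Q(k)\le\theta\qquad\text{for }|k|<k_0 .\tag{1.6}
$$

**(iv)** In the unpinned liquid, $\rho_0<\rho_c$,

$$
c\chi\le\Gamma_0\le\chi,\qquad c\,\chi_{R+6}^2/\chi\le\Gamma_R\le\chi_R .\tag{1.7}
$$

Thus the decay length of $\Gamma_R$, defined as for $\chi_R$, lies between $\xi/2$ and $\xi$. In addition,

$$
\liminf_{k\to0}\ \liminf_{L\to\infty}X_L(k)\ge c\,\chi_{10}.\tag{1.8}
$$

As $\tau\le1$, the difference $\chi-\chi_{10}$ stays bounded at the VT.

Result (i) is a known feature of such ensembles. Results (ii)–(iv) are our contribution.

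## II. Probabilistic formulation: Joint ensemble and shielded particles

The weights (1.1) satisfy $\sum_GW_G=1$. The joint distribution of the disorder and the thermal configuration can therefore be sampled as follows. Place the particles as a Poisson process of density $\rho_0$, link each pair independently with probability $p$, and choose the pins. Let $\mathrm E$ be the average in this ensemble. Let $\mathcal D$ be the quenched data, i.e., $G$ together with the identities and positions of the pins. Then

$$
\langle A\rangle=\mathrm E(A\,|\,\mathcal D),\qquad[\langle A\rangle]=\mathrm EA .\tag{2.1}
$$

This is the Nishimori property [11]. It gives (i) and $Q_L\le1$ at once.

Our upper bounds come from conditioning on more than $\mathcal D$, which can only increase the mean square of a conditional average. Our lower bounds come from the Cauchy–Schwarz inequality: for any quenched quantity $F$,

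$$
[\,|\langle A\rangle|^2]\ge|\mathrm E\,\overline FA|^2\big/\,\mathrm E|F|^2 .\tag{2.2}
$$

Estimators have been used in this spirit to prove order in spin models [12].

We use the following standard facts [13]: the Mecke formula, the marking theorem, the Harris–FKG inequality, uniqueness of the infinite cluster, the bound $\rho_c\int p\ge1$, and the exponential tail of $|C|$ below $\rho_c$.

We also use the exploration property. Let $S$ be the union of the pinned clusters or, when $\epsilon=0$, the cluster of an added particle. Exploring $S$ one generation at a time shows that, given its positions, links and pins, the other particles form a Poisson process of density

$$
(1-\epsilon)\rho_0f(x),\qquad f(x)=\prod_{v\in S}\big(1-p(|x-x_v|)\big).\tag{2.3}
$$

The number of neighbors of a particle is a quenched measure of the local density, and so is a natural ingredient for $F$. Near the VT, however, one extra neighbor can attach a very large cluster, which spoils the control of $\mathrm E|F|^2$. We now identify, from the graph alone, particles for which this cannot happen.

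Color each particle blue or red independently, with equal probabilities, in such a way that all pins are blue. Divide the red particles at random into $J$ equally likely classes, and give every particle a random label. These marks do not affect thermal averages of the density, so we include them in $\mathcal D$. An added particle is left uncolored.

Let $m_*$ be the largest number of points that fit in a closed ball of radius 3 with all mutual distances greater than $a$. We make three definitions.

- A blue particle $v$ is *shielded* if there are $m_*$ mutually unlinked blue particles, each joined to $v$ by a blue path of at most three links.
- A *probe* is a red particle linked to a shielded one. All other particles form the *skeleton*.
- The *centers* are selected by going through the shielded particles in order of their labels. Each is accepted unless an accepted one lies within four blue links.

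They have the following four properties.

**(a) Every particle within distance 3 of a shielded $v$ is joined to $v$ by at most four links, through blue particles.** The $m_*$ unlinked particles lie within distance 3 of $v$ and are more than $a$ apart. By the maximality of $m_*$, every point of that ball is within $a$ of one of them. A particle at that point is certainly linked to it, or coincides with it. In particular, distinct centers are more than 3 apart.

**(b) Removing the probes does not disconnect any two skeleton particles.** Consider a path $w,y_1,\dots,y_n,w'$ in which only the $y_i$ are probes. Let $v_i$ be a shielded neighbor of $y_i$. Successive members of the sequence $w,v_1,\dots,v_n,w'$ are at most 3 apart, so by (a) they are joined through blue particles.

**(c) Given the skeleton, the numbers of red neighbors of the centers are independent Poisson variables of mean $z/2$.** Given the blue subsystem, the red particles, tagged with their classes and their sets of blue neighbors, form a Poisson process. The nonprobes and the probes of each class are thus independent Poisson processes. The neighborhoods of distinct centers are disjoint by (a).

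Let $s_v$ be the number of red neighbors of the center $v$, minus $z/2$. It follows that, given the skeleton,

$$
\mathrm Es_v=0,\qquad\mathrm Es_v^2=\frac z2,\qquad\mathrm E\Big(s_v\sum_j\phi(x_j)\Big)=\frac{\rho_0}2\int p(|y-x_v|)\phi(y)\,dy .\tag{2.4}
$$

Similarly, $s_v=\sum_{j=1}^Js_v^j$, where $s_v^j$ is the centered count in class $j$. Given everything except the class-$j$ probes, the $s_v^j$ are independent, with mean zero and variance $z/2J$.

**(d) Centers are plentiful in every cluster.** With $S$ as above, let $h(x)=1-\mathrm Ef(x)$ be the probability that a particle added at $x$ would be linked to $S$. There is a $u>0$, depending only on $d$ and $p$, such that

$$
\mathrm P(S\text{ has a center within distance 5 of }x)\ge u\,h(x).\tag{2.5}
$$

To see this, shrink an extremal set of $m_*$ points slightly, keeping the mutual distances above $a$. Join each point to the middle of the ball by three steps shorter than 1. The required links and nonlinks have positive probability, and the conditions are stable under small displacements.

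Hence, for some $0<\eta<1$, the following event $E_1$ has positive probability. The blue particles in the ball $U$ of radius $3-\eta$ about $x$ suffice, by themselves, to shield a particle within $\eta$ of $x$. Let $u$ be this probability at $\rho_0=\rho_c/2$. It can only increase with $\rho_0$.

Let $E_2$ be the event that $U$ contains a particle of $S$, so that $\mathrm P(E_2)\ge h(x)$. Stopping a path when it first enters $U$ shows that $E_2$ does not depend on the links inside $U$. Given the positions and marks, $E_1$ and $E_2$ are therefore independent. Their conditional probabilities both increase when particles are added, so the Harris–FKG inequality gives $\mathrm P(E_1\cap E_2)\ge uh(x)$.

On this event the shielded particle belongs to $S$, by (a), and it is within four links of a center. This proves (2.5). The same argument with two balls gives, for $|x-x'|>10$,

$$
\mathrm P(\text{one cluster has centers within 5 of both }x\text{ and }x')\ge u^2\tau(x-x'),\tag{2.6}
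$$

with $\tau$ evaluated in the box at hand. Below, $|B_5|$ is the volume of a ball of radius 5.

## III. Frozen density fluctuations and the gel fraction

We begin with the upper bounds. Fix $\epsilon>0$, take $\phi$ real, smooth and compactly supported, and put $A=\sum_j\phi(x_j)-\rho_0\int\phi$. Its variance is $\rho_0\int\phi^2$. Subtracting the mean conditional variance implied by (2.3) gives

$$
\mathrm E\big(\mathrm E(A|S)^2\big)=\rho_0\int\phi^2\,\big(1-(1-\epsilon)\mathrm Ef\big)=\rho_0\,\theta_{\epsilon,L}\int\phi^2 .\tag{3.1}
$$

Here $\theta_{\epsilon,L}$ is the finite-box value of $\theta_\epsilon$. It converges to $\theta_\epsilon$, because each event $|C|=s$ is local. This computation is related to the revealment inequalities of Ref. [14].

The unpinned clusters are quenched too, and we must show that they add nothing. Let $T$ be the multiset of their isomorphism classes. The pair $(S,T)$ determines the crosslinks and pins up to a relabeling of the particles. With $D=\mathrm E(A|S,T)-\mathrm E(A|S)$, we therefore have

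$$
[\langle A\rangle^2]\le\rho_0\,\theta_{\epsilon,L}\int\phi^2+\mathrm ED^2 .\tag{3.2}
$$

The entropy $H$ of $T$ is subextensive. For fixed $m$, there are finitely many classes with at most $m$ particles, and their multiplicities have entropy $O(\ln V)$. A cluster of $s>m$ particles can be described with $2s^2$ bits. The expected total length of these descriptions is at most $2\rho_0V\sup_{s>m}s(1-\epsilon)^s$. As $m$ is arbitrary, $H/V\to0$.

We now use an entropy bound of the kind given in Ref. [15]. Take $n\propto V$ translates of $\phi$ with disjoint supports, and let $A_i$ and $D_i$ be the corresponding variables. For each value $t$ of $T$, put

$$
Z_t=\sum_{i=1}^n\sigma_i(S,t)\big(A_i-\mathrm E(A_i|S)\big),
$$

where $\sigma_i(S,t)$ is the sign of $D_i$ when $T=t$. Translational invariance gives $\mathrm EZ_T=n\,\mathrm E|D|$.

Given $S$, the terms of $Z_t$ are independent centered Poisson integrals. Hence $\mathrm Ee^{\lambda Z_t}\le e^{nK\lambda^2}$ for $0<\lambda\le1$, with $K$ depending only on $\phi$ and $\rho_0$. If $\pi(t)$ is the probability of $T=t$, Jensen's inequality yields

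$$
\lambda n\,\mathrm E|D|-H=\mathrm E\ln\big(\pi(T)e^{\lambda Z_T}\big)\le\ln\sum_t\pi(t)\,\mathrm Ee^{\lambda Z_t}\le nK\lambda^2 .\tag{3.3}
$$

Letting $L\to\infty$ and then $\lambda\to0$ shows that $\mathrm E|D|\to0$. Since $\mathrm ED^4\le16\,\mathrm EA^4$ is bounded, $\mathrm ED^2\to0$ as well.

By Parseval's relation, (3.2) now becomes $\int Q_\epsilon|\hat\phi|^2\le\theta_\epsilon\int|\hat\phi|^2$. As $\phi$ is arbitrary and $Q_\epsilon$ is even, $Q_\epsilon\le\theta_\epsilon$. As $\theta_\epsilon\downarrow\theta$ when $\epsilon\to0$, we also have $Q\le\theta$.

We turn to the lower bounds. Let $\mathcal A$ be the set of centers in pinned clusters. By (b), it is determined by the skeleton. Define

$$
F_0=\sum_{v\in\mathcal A}e^{-ik\cdot x_v}s_v,\qquad\kappa=\frac{z\,\mathrm E|\mathcal A|}{2\rho_0V},\qquad b(k)=\frac{\int p\,e^{-ik\cdot x}dx}{\int p\,dx}.
$$

Equation (2.4) gives $\mathrm E|F_0|^2=\kappa\rho_0V$ and $\mathrm E\,\overline{F_0}\rho(k)=b(k)\kappa\rho_0V$.

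Integrating (2.5) over $x$ gives $|B_5|\,\mathrm E|\mathcal A|\ge uhV$. As $z\ge1/2$, we have $h\ge1-e^{-\epsilon z}\ge\epsilon/3$, and so $\theta_{\epsilon,L}\le\epsilon+h\le4h$. Therefore

$$
\kappa\ge\kappa_0\,\theta_{\epsilon,L},\qquad\kappa_0=\frac{u\int p}{8|B_5|}.\tag{3.4}
$$

The quantity $F_0$ involves positions and is not quenched. We approximate it by sample splitting, as in cross-fitting [16]. Let $\hat x_v^j$ be any estimate of $x_v$ computed from the quenched data with the class-$j$ probes deleted, and put

$$
F=\sum_{j=1}^J\sum_{v\in\mathcal A}e^{-ik\cdot\hat x_v^j}s_v^j,\qquad
e_L(k)=\max_j\frac1{\rho_0V}\,\mathrm E\sum_v\big|e^{ik\cdot(\hat x_v^j-x_v)}-1\big|^2 .\tag{3.5}
$$

The last sum runs over all blue particles in pinned clusters.

Let $\|\cdot\|$ denote the root mean square under $\mathrm E$. For each $j$, the coefficients of $s_v^j$ in $F-F_0$ do not depend on the class-$j$ probes. Property (c) and the triangle inequality over $j$ then give

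$$
\|F_0-\langle F_0\rangle\|\le\|F_0-F\|\le\big(Jz\rho_0Ve_L/2\big)^{1/2}.
$$

Splitting both $F_0$ and $\rho(k)$ into their thermal averages and the remainders, we find

$$
|\mathrm E\,\overline{F_0}\rho(k)|\le\|F_0\|\,\|\langle\rho(k)\rangle\|+\|F_0-\langle F_0\rangle\|\,\|\rho(k)\| .
$$

Together with (3.4), these inequalities give

$$
\sqrt{Q_L(k)}\ \ge\ |b(k)|\sqrt{\kappa_0\theta_{\epsilon,L}}-\Big(\frac{Jz\,e_L(k)}{2\kappa_0\theta_{\epsilon,L}}\Big)^{1/2}.\tag{3.6}
$$

The leading term involves neither $J$ nor the quality of the estimates. These affect only the range of $k$, which is why $c$ remains fixed at the VT.

For fixed $\epsilon$, take $J=1$ and let $\hat x_v$ be the position of the pin nearest to $v$ along skeleton links. The error is at most the number of those links. The density of blue particles that have a pin within $m$ such links is a local quantity. By (b), as $L\to\infty$ and then $m\to\infty$, it tends to the density of all blue particles in pinned clusters.

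Hence $\limsup_L\sup_{|k|\le k_0}e_L(k)\to0$ as $k_0\to0$. Since $b(k)\to1$, Eq. (3.6) proves (ii), with $c=\kappa_0/4$.

For (iii), the estimates must remain accurate as the pins recede to infinity. The Appendix constructs, for $a=1$, $d\ge3$ and $\rho_0>\rho_c$, estimates with $J$ independent of $\epsilon$ such that

$$
\lim_{k_0\to0}\ \limsup_{\epsilon\to0}\ \limsup_{L\to\infty}\ \sup_{|k|\le k_0}e_L(k)=0 .\tag{3.7}
$$

As $\theta_\epsilon\ge\theta>0$, Eq. (3.6) then proves (1.6), with the same $c$.

## IV. Criticality of the four-density correlators

We now take $\epsilon=0$ and $\rho_0<\rho_c$, with $\phi$ bounded and compactly supported. We first evaluate the limit (1.4).

Call the cluster of $j$, regarded as an abstract graph rooted at $j$, the *type* of $j$. Particles of the same type $t$ are exchanged by a symmetry of $W_G$, so they share a value $\langle Y_j\rangle=m_t$. If there are $N_t$ of them, then

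$$
N_tm_t=\Big\langle\sum_{j\text{ of type }t}Y_j\Big\rangle .
$$

For fixed $t$, both $N_t$ and the sum on the right are sums of local terms. Divided by $\rho_0V$, they converge in mean square to $\mathrm P(\mathfrak t=t)$ and $\mathrm E(Y;\mathfrak t=t)$. Here $Y$ and the type $\mathfrak t$ refer to a particle added at the origin of infinite space.

Thermal averaging is a contraction in mean square, so $m_t\to\mathrm E(Y|\mathfrak t=t)$ in probability. The inequality $\langle Y_j\rangle^2\le\langle Y_j^2\rangle$, the bound $\mathrm EY^4<\infty$ and the finiteness of clusters allow us to take the limit and sum over $t$. The result is

$$
\Gamma(\phi)=\mathrm E\big(\mathrm E(Y|\mathfrak t)^2\big).\tag{4.1}
$$

Conditioning further on the positions in $C$, and using (2.3) exactly as in (3.1), gives

$$
\Gamma(\phi)\le\rho_0\int\phi(x)^2\,\tau(x)\,dx .\tag{4.2}
$$

As $\sqrt\Gamma$ is a seminorm and $\tau$ is integrable, the limit defining $\Gamma_R$ exists. The upper bounds in (1.7) follow.

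For the lower bounds, take $F=\sum s_v$, summed over the centers in $C$. This is a function of $\mathfrak t$ and the marks. By (b), the set of these centers is determined by the skeleton, so (2.4) gives $\mathrm EF^2\le z\chi/2$.

Let $\phi$ be the indicator of $R\le|x|\le R'$. Every center contributes a nonnegative amount to $\mathrm EFY$. A center within distance 5 of a point with $R+6\le|x|\le R'-6$ contributes $z/2$. Integrating (2.5), in which now $h=\tau$, we obtain

$$
\mathrm EFY\ge\frac{zu}{2|B_5|}\int_{R+6\le|x|\le R'-6}\tau(x)\,dx .
$$

The Cauchy–Schwarz inequality, applied to (4.1), then yields

$$
\Gamma_R\ge\frac{u^2\int p}{2\rho_c|B_5|^2}\;\frac{\chi_{R+6}^2}{\chi}.\tag{4.3}
$$

When $R=0$ no inner margin is needed, and $\chi_{R+6}$ may be replaced by $\chi$. This completes the proof of (1.7).

Finally we consider $X_L$, the correlator proposed in Ref. [3]. Take $F=\sum s_vs_w$, summed over ordered pairs of distinct centers in a common cluster. Let $N_2$ be the expected number of such pairs.

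Given the skeleton, the contributions to $\rho(k)$ from the red neighbors of the various centers are independent of one another and of the rest of $\rho(k)$. Only their cross terms in $|\rho(k)|^2$ correlate with $F$. Equation (2.4) thus gives

$$
\mathrm EF=0,\qquad\mathrm EF^2=\tfrac12z^2N_2,\qquad
\mathrm EF|\rho(k)|^2=\tfrac12z^2b(k)^2\,\mathrm E\sum_{(v,w)}\cos k\cdot(x_v-x_w).\tag{4.4}
$$

Replacing the cosines by 1 changes the last average by at most $\frac12k^2\rho_0V\,\mathrm E|C|^3$. This moment is bounded uniformly in $L$. Indeed, the exponential tail of infinite space holds in the box up to sizes of order $L$, and $|C|\le N+1$ beyond that.

Integrating (2.6) gives $\liminf_LN_2/V\ge u^2\chi_{10}/(\rho_0|B_5|^2)$. We apply (2.2) to $A=|\rho(k)|^2-\rho_0V$ and find

$$
\liminf_{k\to0}\ \liminf_{L\to\infty}X_L(k)\ge\frac{u^2(\int p)^2}{2|B_5|^2}\,\chi_{10},\tag{4.5}
$$

which is (1.8).

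## V. Discussion and conclusions

The bounds hold at full strength of the excluded-volume interaction and arbitrarily close to the VT. For tethered hard spheres in $d\ge3$, frozen density fluctuations are absent below the percolation threshold and present above it. Their long-wavelength amplitude vanishes with the exponent $\beta$ of the gel fraction. Screening by the sol therefore costs at most a constant factor.

For all the models (1.1), result (ii) extends this correspondence to the whole equation of state $\theta_\epsilon(\rho_0)$, including the critical isotherm. Result (iv) gives $\Gamma$ the exponents $\gamma$ and $\nu$ of percolation. We have not assumed that these exponents exist, as the correlators are compared directly with $\theta$, $\chi$ and $\xi$.

Several questions remain open.

- The wavevector $k_0$ is not quantified, so we do not obtain the scaling function of $k$ proposed in Ref. [3]. Nor is the constant $c$ sharp.
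- For $X_L$ we have only a lower bound. The two-sided results in the liquid concern $\Gamma$, whose measurement requires following individual particles.
- The lower bound in (iii) is restricted to $a=1$, because the homogenization theorem used in the Appendix is stated for that case. It is not expected to hold in $d=2$, where Goldstone fluctuations destroy localization [17].
- In our models the attraction due to the crosslinks exactly cancels the repulsion in the disorder-averaged ensemble. Extending the bounds away from this condition, and to chain molecules, would require substitutes for the Poisson identities (2.3) and (2.4).

## Appendix: Estimating positions as the pins are removed

We prove (3.7) for $a=1$, $d\ge3$ and $\rho_0>\rho_c$, working first in infinite space. Choose $J$ so that $\rho_0(1-1/2J)>\rho_c$, and delete all red particles of class $j$. The remaining particles form a supercritical Poisson process, with a unique infinite cluster $\mathcal C'$.

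Let $P$ be the operator that averages over the neighbors of a particle in $\mathcal C'$. Let $\mathrm E'$ be the average over a typical particle of $\mathcal C'$, weighted by its degree. On stationary fields, $P$ is a self-adjoint contraction with respect to $\mathrm E'$.

We use the following weak form of the corrector estimate of Armstrong and Venkatraman (Ref. [18], Theorem 1.2 and the corresponding $L^2$ bound on the cluster).

*For $d\ge3$ and any supercritical density, there is almost surely a map $\Phi:\mathcal C'\to\mathbb R^d$ with $P\Phi=\Phi$. There is also a constant $K_0$ such that, for arbitrarily large cubes $\Lambda$, with probability at least $1/2$,*

$$
\min_{g\in\mathbb R^d}\sum_{w\in\mathcal C'\cap\Lambda}|\Phi_w-x_w-g|^2\le K_0|\Lambda| .\tag{A1}
$$

Put $\psi=\Phi-x-g$, with $g$ the minimizer. Then $P^nx-x=\psi-P^n\psi$. Let $\Lambda'$ be the concentric cube of half the side, with that side much larger than $n$. Reversibility of $P$ and the Cauchy–Schwarz inequality give, on the event (A1),

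$$
\sum_{w\in\mathcal C'\cap\Lambda'}\deg_w|(P^nx-x)_w|\le2\sum_{w\in\mathcal C'\cap\Lambda}\deg_w|\psi_w|\le2\Big(K_0|\Lambda|\sum_{w\in\mathcal C'\cap\Lambda}\deg_w^2\Big)^{1/2}.
$$

Dividing by $|\Lambda|$ and applying the ergodic theorem, we find $\mathrm E'|P^nx-x|\le K_1$. The constant $K_1$ is independent of $n$ and $\epsilon$.

Next, let $y_w$ be the position of the pin nearest to $w$ along the links of $\mathcal C'$, with ties broken by labels. Given the graph, the number of links needed exceeds $m$ with probability at most $(1-\epsilon)^m$. Thus $y-x$ is a square-integrable stationary field. Its mean vanishes by inversion symmetry.

A square-integrable field fixed by $P$ has zero Dirichlet energy, so it is constant on $\mathcal C'$. By uniqueness of $\mathcal C'$ and ergodicity, that constant is not random. The mean ergodic theorem therefore gives $n^{-1}\sum_{l<n}P^l(y-x)\to0$ in mean square. For a sufficiently large $n$, depending on $\epsilon$, we conclude that

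$$
\hat x=\frac1n\sum_{l<n}P^ly\qquad\text{satisfies}\qquad\mathrm E'|\hat x-x|\le K_1+1 .\tag{A2}
$$

This estimate uses only the links, the marks and the positions of the pins.

Now let $v$ be a blue particle in the infinite cluster of the full system. That cluster contains $\mathcal C'$. By property (b), $v$ is joined to $\mathcal C'$ by a path that avoids the class-$j$ probes. Let $w(v)$ be the nearest particle of $\mathcal C'$ along such paths, and set $\hat x_v^j=\hat x_{w(v)}$.

The length of the path is finite, and its distribution does not depend on $\epsilon$. The density $\delta_m$ of particles $v$ for which it exceeds $m$ therefore tends to zero as $m\to\infty$, uniformly in $\epsilon$.

By (A2), the particles $w$ with $|\hat x_w-x_w|>R$ have density $O(1/R)$. Each is assigned to at most as many of the remaining $v$ as there are particles within distance $m$ of it. By the Cauchy–Schwarz inequality, the density of $v$ with $|\hat x_v^j-x_v|>R+m$ is then at most $\delta_m+K_mR^{-1/2}$, with $K_m$ independent of $\epsilon$.

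To return to the finite box, replace membership of $\mathcal C'$ by connection to graph distance $M$ in the same thinned graph. Stop all searches at distance $M$, and use an arbitrary estimate if one fails. For each $v$ in the infinite cluster, this local rule almost surely agrees with the original one for large $M$. Being local, it has the same distribution in a sufficiently large box, where it averages only nearby pin positions.

The density of blue particles in pinned clusters converges as $L\to\infty$. In infinite space, those in finite clusters have density at most $\rho_0(\theta_\epsilon-\theta)$. Choosing $M$ so large that the truncation affects a fraction at most $\epsilon$ of the particles in the infinite cluster, we obtain

$$
\limsup_{L\to\infty}\sup_{|k|\le k_0}e_L(k)\le k_0^2(R+m)^2+4(\theta_\epsilon-\theta+\epsilon)+\frac4{\rho_0}\big(\delta_m+K_mR^{-1/2}\big).
$$

Taking $\epsilon\to0$, $k_0\to0$, $R\to\infty$ and $m\to\infty$, in that order, proves (3.7).

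## References

[1] P. M. Goldbart, H. E. Castillo and A. Zippelius, Adv. Phys. **45**, 393 (1996).

[2] P. N. Pusey and W. van Megen, Physica A **157**, 705 (1989).

[3] W. Peng and P. M. Goldbart, Eur. Phys. J. B **19**, 461 (2001); arXiv:cond-mat/0009479.

[4] S. Panyukov and Y. Rabin, Phys. Rep. **269**, 1 (1996).

[5] C. Wald, P. M. Goldbart and A. Zippelius, J. Chem. Phys. **123**, 214905 (2005).

[6] H.-K. Janssen and O. Stenull, Phys. Rev. E **64**, 026119 (2001); W. Peng, P. M. Goldbart and A. J. McKane, Phys. Rev. E **64**, 031105 (2001).

[7] T. Abete, A. de Candia, E. Del Gado, A. Fierro and A. Coniglio, Phys. Rev. Lett. **98**, 088301 (2007).

[8] R. T. Deam and S. F. Edwards, Phil. Trans. R. Soc. A **280**, 317 (1976).

[9] K. Broderix, M. Weigt and A. Zippelius, Eur. Phys. J. B **29**, 441 (2002).

[10] V. Krakoviack, Phys. Rev. E **82**, 061501 (2010).

[11] H. Nishimori, Prog. Theor. Phys. **66**, 1169 (1981).

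[12] E. Abbe, L. Massoulié, A. Montanari, A. Sly and N. Srivastava, Math. Stat. Learn. **1**, 227 (2018); C. Garban and T. Spencer, J. Math. Phys. **63**, 093302 (2022).

[13] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge, 2017); R. Meester and R. Roy, *Continuum Percolation* (Cambridge, 1996); N. Küpper and M. D. Penrose, arXiv:2407.10715.

[14] O. Schramm and J. E. Steif, Ann. Math. **171**, 619 (2010); G. Last, G. Peccati and D. Yogeshwaran, arXiv:2101.07180.

[15] D. Russo and J. Zou, Proc. Mach. Learn. Res. **51**, 1232 (2016).

[16] V. Chernozhukov *et al.*, Econometrics J. **21**, C1 (2018).

[17] P. M. Goldbart, S. Mukhopadhyay and A. Zippelius, Phys. Rev. B **70**, 184201 (2004).

[18] S. Armstrong and R. Venkatraman, *Quantitative homogenization and large-scale regularity of Poisson point clouds*, arXiv:2309.12900.
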